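# $sl(2)$ Kirby weight systems and their Fermat limit from Schur's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freidel constructed $sl(2)$ and $so(3)$ weight systems modulo a prime $p$ which satisfy the Kirby relations. He showed that their values on the Kontsevich integral have a Fermat limit, given by the Gaussian integral that computes the Ohtsuki series. We give a short proof of these theorems. Schur's lemma shows that the character of the $p$-dimensional representation vanishes modulo $p$ on all chord diagrams, and the handle slide relation is obtained by differentiating this fact. The proof uses no skein theory and no estimate on the denominators of the Kontsevich integral.

## 1 Introduction

The Kontsevich integral of a framed link determines its quantum invariants, and through surgery it also produces invariants of 3-manifolds. Le, H. Murakami, J. Murakami and Ohtsuki [LMMO] showed that, suitably normalised, it changes under a handle slide by a simple operation on chord diagrams. This led to the universal invariant of [LMO]. On the side of quantum groups, Ohtsuki [O1, O2] had extracted a power series from the $SO(3)$ invariants of a rational homology sphere at prime levels, and Rozansky [R] had expressed it as a Gaussian integral.

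Freidel [F] connected the two constructions by working over $\mathbb F_p$. He proved that the sum of the $sl(2)$ weight systems of dimension less than $p$, weighted by dimension, is invariant under handle slides. He then proved that its values on the Kontsevich integral of an algebraically split link converge to the Gaussian integral, in the sense of Fermat limits [LW]. These results are Theorems 1, 2 and 3 of [F]. We prove all three, under the same numbers.

The proof in [F] builds skein theory over $\mathbb F_p$, with Jones–Wenzl idempotents, theta evaluations and fusion, and then translates chord diagrams into spin networks. The shortest earlier route to handle slide invariance that we know is Lickorish's [Li] (see also [CK]). It avoids fusion, but it still needs the idempotents and Wenzl's recursion, and here it would also need the translation. To pass to the limit, [F] uses integrality properties of infinitesimal characters and Le's theorem on the denominators of the Kontsevich integral [Le1], which rests on the construction of a special associator.

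We use none of these. We regard a chord diagram on $\ell$ circles as a linear form on functions of $\ell$ matrices in $SL_2$. Put $u=\operatorname{tr}g-2$ and $N=(p-3)/2$. Modulo $p$, Schur's lemma gives the relation $u^{N+1}=0$, and the chain rule turns it into
$$u^N\big(\operatorname{tr}(gh)-\operatorname{tr}h\big)=0.$$
The first relation identifies Freidel's weight systems with the colour $u^N$. The second is the handle slide. Moreover, the colour $u^N$ makes sense over $\mathbb Q$, where it vanishes exactly on diagrams with too few legs. This removes the problem of denominators, and the limit reduces to a computation in one variable.

Several ingredients are borrowed. Our null functions play the role of negligible morphisms in skein theory, and the trace identity (2.4) is the classical one behind Goldman's bracket [G]. Expansions of the surgery colour in powers like $u^k$ go back to H. Murakami and Ohtsuki (see [O1, CM]). Part (a) of Theorem 1 is a variant of that idea, which also underlies Ohtsuki's comparison of his series with the universal invariant [O3]. The power sums, the factorial congruence and the vertex count in Section 5 are those of [F], with antecedents in [R]. What we have not found elsewhere is the derivation of the handle slide by differentiation.

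Section 2 proves the two relations above. Section 3 recalls how chord diagrams act on functions, and Section 4 deduces the Kirby relations. Section 5 computes the Fermat limit. As in [F], the limit is then recognised as the Ohtsuki series by Rozansky's formula.

## 2 Trace functions

**Preliminaries.** Throughout, $p$ is an odd prime, $N=(p-3)/2$, and $R$ is the ring of rational numbers with denominator prime to $p$. The sign $\equiv$ denotes congruence modulo $p$.

Let $V_a$ be the irreducible representation of $SL_2(\mathbb C)$ of *dimension* $a$. Put $t=\operatorname{tr}g$ and $u=t-2$. The character $\chi_a$ of $V_a$ is a monic polynomial of degree $a-1$ in $\mathbb Z[t]$, even or odd according to its degree. It is determined by
$$\chi_0=0,\qquad \chi_1=1,\qquad u\chi_a=\chi_{a+1}-2\chi_a+\chi_{a-1}.\tag{2.1}$$
By Pascal's rule, the solution of this recursion is
$$\chi_a=\sum_{k\ge0}\binom{a+k}{2k+1}u^k,\qquad \binom{a+k}{2k+1}=\frac{a(a^2-1^2)\cdots(a^2-k^2)}{(2k+1)!}.\tag{2.2}$$
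Writing $t=\xi+\xi^{-1}$, we also have
$$\chi_p=\frac{\xi^p-\xi^{-p}}{\xi-\xi^{-1}}\equiv(\xi-\xi^{-1})^{p-1}=u^{N+1}(t+2)^{N+1}.\tag{2.3}$$

Now take $\ell$ matrices $g_1,\dots,g_\ell\in SL_2$, and write $t_i=\operatorname{tr}g_i$, $u_i=t_i-2$ and $t_{12}=\operatorname{tr}(g_1g_2)$. Let $\mathcal B$ be the ring of functions generated over $R$ by the entries of the $g_i$ and by the $(t_i+2)^{-1}$. These functions take values in $R$ at $(1,\dots,1)$. The group $SL_2(\mathbb Z)$ acts on $\mathcal B$ by simultaneous conjugation, and the word *invariant* refers to this action.

Let $X,Y,H$ be the standard basis of $sl(2)$. Each of these elements $\eta$ gives a derivation $\eta_i$ of $\mathcal B$, the derivative along $g_i\mapsto g_ie^{s\eta}$. The Casimir tensor of the trace form is
$$C=X\otimes Y+Y\otimes X+\tfrac12H\otimes H.$$
It gives an operator $C_{12}=X_1Y_2+Y_1X_2+\frac12H_1H_2$ on $\mathcal B$ which commutes with conjugation. Since $\eta_it_i=\operatorname{tr}(g_i\eta)$, the function $C_{12}(t_1t_2)$ is the trace pairing of the traceless parts of $g_1$ and $g_2$. That is,
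$$C_{12}(t_1t_2)=t_{12}-\tfrac12t_1t_2.\tag{2.4}$$

**Definition 1.** A function $\varphi\in\mathcal B$ is *null* if $z(\varphi)\equiv0$ for every invariant $R$-linear form $z:\mathcal B\to R$.

Null functions form an $R$-module containing $p\mathcal B$. They are preserved by any $R$-linear operator $T$ that commutes with conjugation, because $z\circ T$ is again an invariant form. This applies to $C_{12}$ and to multiplication by an invariant function.

**Lemma 1.** *The functions $u_i^{N+1}$ and $u_1^N(t_{12}-t_2)$ are null.*

**Proof.** Let $\rho(g)$ be the matrix of $g$ on $V_p=\operatorname{Sym}^{p-1}V_2$ in the monomial basis. Apply an invariant form $z$ to each entry of $\rho(g_i)$. The resulting $p\times p$ matrix has entries in $R$ and commutes with $\rho(SL_2(\mathbb Z))$. Since $SL_2(\mathbb Z)$ is Zariski dense, this matrix is scalar by Schur's lemma. Its trace $z(\chi_p(g_i))$ is therefore divisible by $p$. So $\chi_p(g_i)$ is null, and by (2.3) so is $u_i^{N+1}$.

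It follows that $C_{12}(u_1^{N+1}t_2)$ is null. By the chain rule and (2.4),
$$\frac{C_{12}(u_1^{N+1}t_2)}{N+1}=u_1^N\big(t_{12}-\tfrac12t_1t_2\big)=u_1^N(t_{12}-t_2)-\tfrac12u_1^{N+1}t_2 .$$
The last term is null, and $N+1$ is invertible in $R$. $\Box$

## 3 Chord diagrams and weight systems

A chord diagram $D$ on $\ell$ oriented circles is a uni-trivalent graph whose univalent vertices, or *legs*, lie on the circles. Its trivalent vertices are cyclically oriented. Diagrams are taken modulo the STU, IHX and AS relations. If $D$ has $n_i(D)$ legs on the $i$-th circle and $\iota(D)$ trivalent vertices, its degree is given by
$$2\deg D=\iota(D)+\textstyle\sum_i n_i(D).$$

We recall the $sl(2)$ weight system [BN]. Choose a base point on each circle. Place $C$ on each edge and contract with the form $\operatorname{tr}([\cdot,\cdot]\,\cdot)$ at each trivalent vertex. Then multiply the legs in order along each circle. This gives an invariant element $z_D\in\mathcal U(sl(2))^{\otimes\ell}$, with coefficients in $\mathbb Z[\frac12]$ in the generators $X,Y,H$. Letting it act as a differential operator, we obtain an invariant form
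$$\langle D,\cdot\rangle:\mathcal B\to R,\qquad \langle D,\varphi\rangle=(z_D\varphi)(1,\dots,1).$$
The usual weight system with colours $V_{a_1},\dots,V_{a_\ell}$ is
$$w(D)(a_1,\dots,a_\ell)=\operatorname{tr}_{V_{a_1}\otimes\cdots\otimes V_{a_\ell}}z_D=\Big\langle D,\prod_i\chi_{a_i}(g_i)\Big\rangle .$$
Thus every polynomial in $t_1,\dots,t_\ell$ defines a weight system, independent of the base points.

The function $u=-\det(g-1)$ vanishes to second order at $g=1$, while $z_D$ has order at most $n_i(D)$ in $g_i$. Hence
$$\Big\langle D,\prod_i u_i^{k_i}\Big\rangle=0\quad\text{if }n_i(D)<2k_i\text{ for some }i.\tag{3.1}$$
Put $|k|=\sum k_i$. By (2.2) and (3.1), $w(D)$ is a rational combination of monomials $\prod a_i^{2k_i+1}$ with $2k_i\le n_i(D)$. Each of these satisfies
$$\deg D-|k|\ \ge\ \iota(D)/2.\tag{3.2}$$

We write connected sums as products. Connected sum along the $i$-th circle with a one-circle diagram $E$ multiplies $w$ by $w(E)(a_i)/a_i$. For an isolated chord $\theta_i$ on that circle, the factor is $(a_i^2-1)/2$.

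Two operations on diagrams correspond to changes of variables. First, let $\bar D$ be $D$ with the $i$-th circle reversed. Inversion in the group induces the antipode of the enveloping algebra, so
$$(-1)^{n_i(D)}\langle\bar D,\varphi\rangle=\langle D,\varphi(\dots,g_i^{-1},\dots)\rangle.\tag{3.3}$$

Second, let $D'$ be the *handle slide* of the second circle over the first. To form it, double the first circle, splice the new copy into the second circle at the base points, and sum over all ways of distributing the legs of the first circle between its two copies. This sum is the Leibniz rule for differentiating in $g_1$ a function in which $g_1$ occurs twice:
$$\langle D',\varphi\rangle=\langle D,\varphi(g_1,\,g_1g_2,\,g_3,\dots,g_\ell)\rangle.\tag{3.4}$$

## 4 The $sl(2)$ and $so(3)$ Kirby weight systems

**Definition 2.** A weight system $\omega$ is a *Kirby weight system* if $\omega(D)=(-1)^{n_i(D)}\omega(\bar D)$ and $\omega(D)=\omega(D')$ for all diagrams $D$ and all choices of circles and base points.

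Let $A_{sl(2)}=\{1,2,\dots,p-1\}$ and $A_{so(3)}=\{1,3,\dots,p-2\}$. With $*$ standing for either algebra, Freidel's weight systems are
$$\omega^{(p)}_*(D)=\sum_{a\in A_*^\ell}a_1\cdots a_\ell\;w(D)(a)\ \bmod p.\tag{4.1}$$

In [F] the sum is first written in spin network notation, where a crossing stands for minus the flip of $V_2\otimes V_2$ and a loop has value $-2$. That notation multiplies (4.1) by $(-1)^{\deg D}$. The sign does not affect Definition 2, whose relations preserve degree, and the limit in [F] is computed with (4.1).

Put $\epsilon_{sl(2)}=-1$ and $\epsilon_{so(3)}=-\frac12$, and define a weight system with values in $R$ by
$$\Lambda(D)=\langle D,\ u_1^N\cdots u_\ell^N\rangle .$$

**Theorem 1.** *(a) For every diagram $D$ on $\ell$ circles, $\omega_*^{(p)}(D)\equiv\epsilon_*^{\ell}\Lambda(D)$.*

*(b) Both $\omega^{(p)}_{sl(2)}$ and $\omega^{(p)}_{so(3)}$ are Kirby weight systems with values in $\mathbb F_p$.*

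**Proof.** (a) Let $\mu_*=\sum_{a\in A_*}a\chi_a$, so that $\omega_*^{(p)}(D)\equiv\langle D,\prod\mu_*(g_i)\rangle$. By (2.1), the sum $u\mu_{sl(2)}$ telescopes to $(p-1)\chi_p-p\chi_{p-1}$. Also, $\mu_{so(3)}$ is the even part of $\mu_{sl(2)}$ as a polynomial in $t$. So (2.3) gives
$$\mu_{sl(2)}\equiv-(t+2)(t^2-4)^N,\qquad \mu_{so(3)}\equiv-2(t^2-4)^N.$$
Since $t^2-4=u(u+4)$ and $4^{N+1}\equiv1$, we find that $\mu_*-\epsilon_*u^N$ lies in the ideal $(p,u^{N+1})$ of $R[u]$. By Lemma 1, we may replace each factor $\mu_*(g_i)$ in turn by $\epsilon_*u_i^N$.

(b) By (a), it suffices to treat $\Lambda$ modulo $p$. The orientation relation follows from (3.3), since $\operatorname{tr}g^{-1}=\operatorname{tr}g$. By (3.4),
$$\Lambda(D')-\Lambda(D)=\Big\langle D,\ u_1^N\big((t_{12}-2)^N-(t_2-2)^N\big)\,u_3^N\cdots u_\ell^N\Big\rangle .$$
The function on the right is $u_1^N(t_{12}-t_2)$ times an invariant function. It is null by Lemma 1. $\Box$

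Part (a) also shows that $\omega^{(p)}_{sl(2)}=2^\ell\omega^{(p)}_{so(3)}$ on all diagrams. In [F] this is proved for diagrams with at most $p-2$ legs on each circle.

## 5 The asymptotic invariant of rational homology spheres

Let $\hat Z(L)=\sum_m\hbar^m\hat Z_m(L)$ be the Kontsevich integral of a framed oriented link with $\ell$ components. Let $\nu$ be its value on the zero-framed unknot, and let $\check Z(L)$ be $\hat Z(L)$ with a copy of $\nu$ inserted in each circle.

Assume that $L$ is *algebraically split*, meaning that its pairwise linking numbers vanish. Write $f_1,\dots,f_\ell$ for its framings, and $L_0$ for the same link with zero framings. We use the following standard properties [LM, LMO, O4].

* **(K1)** The coefficients of $\hat Z$ are rational, and $\check Z(L)=\check Z(L_0)\prod_i e^{\hbar f_i\theta_i/2}$.
* **(K2)** Each of $\hat Z(L_0)$ and $\check Z(L_0)$ is the closure of the exponential of a series of diagrams on $\ell$ intervals, each with connected graph and degree at least 2. This expresses that the integral of a string link is group-like, with degree one part given by the linking matrix.
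* **(K3)** For positive integers $a_i$, the series $w(\hat Z(L))(a)$ is the coloured Jones polynomial and lies in $\mathbb Z[e^{\pm\hbar/4}]$. For the unknot, $w(\nu)=\sinh(\hbar a/2)/\sinh(\hbar/2)$.

Property (K3) is used only in Proposition 1 and in the final example.

To apply $\omega^{(p)}_*$ to $\check Z$, we must extend it to rational combinations $x$ of diagrams. In [F] one writes $x=x'+x''$, where $x'$ has coefficients in $R$ and every diagram of $x''$ has fewer than $2N$ legs on some circle. One then evaluates on $x'$. Since $\Lambda(x'')=0$ by (3.1), Theorem 1(a) shows that the following definition gives the same value whenever such a decomposition exists.

**Definition 3.** If $\Lambda(x)\in R$, put $\omega_*^{(p)}(x)=\epsilon_*^\ell\Lambda(x)\bmod p$. For a series $x=\sum\hbar^mx_m$ with $x_m$ of degree $m$, put
$$F^p_*(x)=\sum_{m\le N(\ell+1)}\hbar^{m-N\ell}\,\omega^{(p)}_*(x_m),\qquad F^p_*(L)=F^p_*(\check Z(L)).$$

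That the relevant coefficients are defined is part of what we prove below.

### 5.1 Fermat limit

**Definition 4.** A sequence of polynomials $P_p\in\mathbb F_p[\hbar]$ has *Fermat limit* $P\in\mathbb Q[[\hbar]]$ if, for each $n$ and all large $p$, the coefficient of $\hbar^n$ in $P_p$ is defined and is the reduction of that in $P$. The limit is *strong* if, for all large $p$, $P_p$ is the reduction of $P$ truncated after $\hbar^N$.

**Definition 5.** For nonzero integers $f_1,\dots,f_\ell$, the formal Gaussian integral $I$ is defined termwise by
$$I\Big(\hbar^d\prod_i a_i^{2m_i}\Big)=\hbar^d\prod_i\frac{(2m_i)!}{m_i!}\,(-\hbar f_i)^{-m_i}.$$
For a series of diagrams $y$, and with $(\frac{\cdot}{p})$ the Legendre symbol, put
$$\Gamma(y)=e^{-\hbar\sum f_i/4}\;\hbar^\ell\,I\big(a_1\cdots a_\ell\,w(y)\big),\qquad \kappa_p=\Big(\frac{(N+1)!}{\epsilon_*}\Big)^{\ell}\Big(\frac{f_1\cdots f_\ell}{p}\Big).$$

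**Theorem 2.** *Let $D$ be a rational combination of diagrams of degree $d$, and let the $f_i$ be nonzero integers. Then*
$$\kappa_p\,F^p_*\Big(\hbar^dD\prod_ie^{\hbar f_i\theta_i/2}\Big)$$
*has strong Fermat limit $\Gamma(\hbar^dD)$. If $D$ is a single diagram, then $\hbar^\ell I(a_1\cdots a_\ell\,w(\hbar^dD))$ is a polynomial in $\hbar$ of degree at most $d$ and valuation at least $\iota(D)/2$.*

**Theorem 3.** *Let $L$ be an algebraically split link with nonzero framings. Then $F(L)=\Gamma(\check Z(L_0))$ is a well-defined power series. It is the Fermat limit of $\kappa_pF^p_*(L)$, both for $sl(2)$ and for $so(3)$.*

**Remark.** We have corrected three misprints in [F]. The exponential prefactor in its Theorem 2 is printed with the sign opposite to the one obtained in its proof. Its Theorem 3 omits the constant $\epsilon_*^{-\ell}$, and has $L$ in place of $L_0$ under the integral. The corrected statements give the value for the $\pm1$-framed unknots $U^\pm$ announced in [F]; see (5.4).

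Let $M$ be obtained by surgery on a link $L$ as in Theorem 3. Let $\tau(M)$ be its Ohtsuki series in $q=e^\hbar$, normalised to have constant term $1/|H_1(M)|$. Rozansky's surgery formula [R], in the form given in [KLO, Proposition 3.1(b)] for $sl(2)$, states that
$$\tau(M)=\Gamma(\check Z(L_0))\Big/\prod_iF(U^{\operatorname{sgn}f_i}).\tag{5.1}$$

**Corollary.** *Let $O^p_*(L)=F^p_*(L)/\prod_iF^p_*(U^{\operatorname{sgn}f_i})$, computed modulo $\hbar^{N+1}$. Then $\big(\frac{|H_1(M)|}{p}\big)O^p_*(L)$ has Fermat limit $\tau(M)$. In particular, the limit depends only on $M$.*

Every rational homology sphere has such a surgery presentation after connected sum with lens spaces $L(n,1)$, and $\tau$ is multiplicative [O2]. So these limits determine $\tau$ in general.

The theorems concern large primes. The following complement is not used in their proofs. It covers all primes, again without [Le1], and shows that the limit in Theorem 3 is strong.

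**Proposition 1.** *For any algebraically split link $L$ and any odd prime $p$, all coefficients of $F^p_*(L)$ are defined. If $p\nmid f_1\cdots f_\ell$, then $\kappa_pF^p_*(L)$ is the reduction of $F(L)$ truncated after $\hbar^N$.*

### 5.2 Proofs

Write $u^N=\sum_am_a\chi_a$, a finite sum with integer coefficients. For a polynomial $P$, put $\lambda(P)=\sum_am_aP(a)$. Then $\Lambda(D)$ is obtained by applying $\lambda$ to $w(D)$ in each variable.

We apply $\lambda$ coefficientwise to series in $\hbar$. For integers $f$ and $k\ge0$, set
$$S_{f,k}=(N+1)!\;\hbar^{k-N}\,\lambda\big(a^{2k+1}e^{\hbar fa^2/4}\big),$$
and, when $f\neq0$,
$$\gamma_{f,k}=\frac{(2k+2)!}{(k+1)!}\,(-f)^{-k-1}.$$

**Lemma 2.** *The series $S_{f,k}$ has no negative powers of $\hbar$. If $k\le N$, its coefficients up to $\hbar^N$ lie in $R$. If also $p\nmid f$, then $S_{f,k}\equiv(\frac fp)\gamma_{f,k}$ up to and including $\hbar^N$.*

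**Proof.** On one circle we have $a^{2m+1}=w((1+2\theta)^m)$. So the integer $\lambda(a^{2m+1})$ is zero for $m<N$, by (3.1). This proves the first claim. By Theorem 1(a),
$$\lambda(a^{2m+1})\equiv-\sum_{a=1}^{p-1}a^{2m+2}\equiv\begin{cases}1,&m=N,\\0,&N<m\le2N,\end{cases}$$
because $\mathbb F_p^\times$ is cyclic of order $2N+2$.

For $k\le N$ and $0\le r\le N$, the coefficient of $\hbar^r$ in $S_{f,k}$ is
$$\frac{(N+1)!}{(N-k+r)!}\Big(\frac f4\Big)^{N-k+r}\lambda\big(a^{2(N+r)+1}\big).$$
It lies in $R$, since $N-k+r<p$, and it vanishes modulo $p$ for $r>0$. For $r=0$ and $p\nmid f$, Euler's criterion gives $(f/4)^{N-k}\equiv(\frac fp)(4/f)^{k+1}$. Finally, $N+1\equiv-\frac12$ gives
$$\frac{(N+1)!}{(N-k)!}\equiv\prod_{j=0}^{k}\Big(-\frac12-j\Big)=\Big(-\frac14\Big)^{k+1}\frac{(2k+2)!}{(k+1)!}.\qquad\Box$$

**Proof of Theorem 2.** Let $y$ be a series of diagrams, and write
$$w(y)=\sum_{d,k}c_{d,k}\,\hbar^d\prod_ia_i^{2k_i+1}.$$
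Put $x=y\prod e^{\hbar f_i\theta_i/2}$, so that $w(x)=w(y)\prod e^{\hbar f_i(a_i^2-1)/4}$. The definitions give two exact identities over $\mathbb Q$, the second valid whenever its right side converges:
$$\big((N+1)!\big)^\ell\,\hbar^{-N\ell}\Lambda(x)=e^{-\hbar\sum f_i/4}\sum_{d,k}c_{d,k}\,\hbar^{d-|k|}\prod_iS_{f_i,k_i},\tag{5.2}$$
$$\Gamma(y)=e^{-\hbar\sum f_i/4}\sum_{d,k}c_{d,k}\,\hbar^{d-|k|}\prod_i\gamma_{f_i,k_i}.\tag{5.3}$$
To obtain $\kappa_pF_*^p(x)$, multiply (5.2) by $\prod(\frac{f_i}p)$, truncate after $\hbar^N$ and reduce modulo $p$.

For $y=\hbar^dD$ the sums are finite, and $d-|k|\ge0$ by (3.2). Take $p$ so large that every $c_{d,k}$ lies in $R$, every $k_i$ is at most $N$, and $p\nmid f_1\cdots f_\ell$. Lemma 2 then matches the two sums term by term, which proves the strong limit. The last assertion follows from (5.3), since $\iota(D)/2\le d-|k|\le d$. $\Box$

**Proof of Theorem 3.** A connected uni-trivalent graph with $\iota$ trivalent vertices has at most $\iota+2$ legs, so its degree is at most $\iota+1$. If its degree is at least 2, then $\iota\ge1$, and the degree is at most $2\iota$. Both quantities are additive over components. By (K2), $\check Z_d(L_0)$ is therefore a combination of diagrams with $\iota\ge d/2$.

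Take $y=\check Z(L_0)$, so that $x=\check Z(L)$ by (K1). By (3.2), every term of (5.2) and (5.3) has $d-|k|\ge d/4$. Hence (5.3) converges. The $S_{f,k}$ have no negative powers, so for every $p$ the coefficient of $\hbar^n$ in either identity involves only $\check Z_0(L_0),\dots,\check Z_{4n}(L_0)$. Theorem 2, applied to these finitely many elements, completes the proof. $\Box$

**Proof of the Corollary.** Only $d=0$ contributes to the constant term of $F(U^\pm)$, which is thus $\gamma_{\pm1,0}=\mp2$. So we may divide the Fermat limits given by Theorem 3. The constants $\kappa_p$ cancel, except for the Legendre symbol of $|f_1\cdots f_\ell|=|H_1(M)|$. Now apply (5.1). $\Box$

**Proof of Proposition 1.** We use a divisibility estimate of the type found by Ohtsuki [O1]; compare [R, Le2, CM]. We include its proof.

First, the connected diagrams in (K2) can be chosen with $n_j\le\iota$ for all $j$. Indeed, a connected diagram with $n_j>\iota$ is a tree with at most one leg off the $j$-th interval. Root it at that leg, or at any leg if there is none. A trivalent vertex farthest from the root carries two legs on the $j$-th interval. By AS, exchanging these legs changes the sign of the diagram. By STU, it changes the diagram by connected diagrams containing a cycle. So twice the tree is a combination of such diagrams, and these have at most $\iota$ legs in total. The inequalities $n_j\le\iota$ pass to products.

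Let $J_k=\langle\hat Z(L_0),\prod u_i^{k_i}\rangle$. By (3.1), a diagram contributing to $J_k$ has $n_i\ge2k_i$ for all $i$, and hence $\iota\ge2\max k_i$. So $J_k$ is divisible by $\hbar^{|k|+\max k_i}$.

By (K3), $J_k$ lies in $\mathbb Z[e^{\pm\hbar/4}]$. It is therefore $(e^{\hbar/4}-1)^{|k|}$ times another element of that ring. It follows that $\hbar^{-|k|}J_k$ has coefficients in $R$ up to $\hbar^N$.

Put $b_i=\hbar a_i^2$. Let $\mathcal T$ be the ring of series $\sum_{v\ge0}\hbar^vP_v(b_1,\dots,b_\ell)$ in which $P_v$ is a rational polynomial of degree at most $v$ in each variable, with coefficients in $R$ when $v\le N$. By (2.2),
$$\frac{w(\hat Z(L_0))}{a_1\cdots a_\ell}=\sum_k\hbar^{-|k|}J_k\prod_i\frac{(b_i-1^2\hbar)\cdots(b_i-k_i^2\hbar)}{(2k_i+1)!}.$$
The $k$-th term is divisible by $\hbar^{\max k_i}$, and its factorials are prime to $p$ when $\max k_i\le N$. So this series lies in $\mathcal T$. The same holds for each $w(\nu)(a_i)/a_i$, which is the case of the unknot. Taking the product, we see that $w(\check Z(L_0))/(a_1\cdots a_\ell)$ lies in $\mathcal T$.

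Thus every term of (5.2) and (5.3) with $d-|k|\le N$ has $c_{d,k}\in R$ and all $k_i\le N$. Lemma 2 now gives both assertions. $\Box$

We end with the unknot $U^f$ of framing $f\ne0$. By (K3),
$$a\,w(\nu^2)=\frac{\cosh\hbar a-1}{2\sinh^2(\hbar/2)}.$$
Since $I(\cosh\hbar a)=e^{-\hbar/f}$, we obtain
$$F(U^f)=\frac{\hbar\,e^{-\hbar f/4}\,(e^{-\hbar/f}-1)}{2\sinh^2(\hbar/2)},\qquad F(U^\pm)=\mp\frac{\hbar\,e^{\mp3\hbar/4}}{\sinh(\hbar/2)}.\tag{5.4}$$
The limit in the Corollary for the lens space obtained by surgery on $U^f$ is therefore
$$e^{\frac\hbar4\left(3\operatorname{sgn}f-f-\frac2f\right)}\ \frac{\sinh\big(\hbar/(2|f|)\big)}{\sinh(\hbar/2)}.$$

## References

[BN] D. Bar-Natan, *On the Vassiliev knot invariants*, Topology 34 (1995).

[CK] B. Cooper, V. Krushkal, *Handle slides and localizations of categories*, arXiv:1110.2082.

[CM] T. D. Cochran, P. Melvin, *Quantum cyclotomic orders of 3-manifolds*, arXiv:math/9809129.

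[F] L. Freidel, *From sl(2) Kirby weight systems to the asymptotic 3-manifold invariant*, arXiv:math/9802069.

[G] W. Goldman, *Invariant functions on Lie groups and Hamiltonian flows of surface group representations*, Invent. Math. 85 (1986).

[KLO] T. Kuriya, T. T. Q. Le, T. Ohtsuki, *The perturbative invariants of rational homology 3-spheres can be recovered from the LMO invariant*, J. Topol. 5 (2012). Numbering as in arXiv:1005.3895.

[Le1] T. T. Q. Le, *On denominators of the Kontsevich integral and the universal perturbative invariant of 3-manifolds*, arXiv:q-alg/9704017.

[Le2] T. T. Q. Le, *On perturbative PSU(n) invariants of rational homology 3-spheres*, arXiv:math/9802032.

[Li] W. B. R. Lickorish, *The skein method for three-manifold invariants*, J. Knot Theory Ramifications 2 (1993).

[LM] T. T. Q. Le, J. Murakami, *The universal Vassiliev–Kontsevich invariant for framed oriented links*, Compositio Math. 102 (1996).

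[LMMO] T. T. Q. Le, H. Murakami, J. Murakami, T. Ohtsuki, *A three-manifold invariant via the Kontsevich integral*, Osaka J. Math. 36 (1999).

[LMO] T. T. Q. Le, J. Murakami, T. Ohtsuki, *On a universal perturbative invariant of 3-manifolds*, Topology 37 (1998).

[LW] X.-S. Lin, Z. Wang, *On Ohtsuki's invariants of integral homology 3-spheres, I*, arXiv:q-alg/9509009.

[O1] T. Ohtsuki, *A polynomial invariant of integral homology 3-spheres*, Math. Proc. Cambridge Philos. Soc. 117 (1995).

[O2] T. Ohtsuki, *A polynomial invariant of rational homology 3-spheres*, Invent. Math. 123 (1996).

[O3] T. Ohtsuki, *The perturbative SO(3) invariant of rational homology 3-spheres recovers from the universal perturbative invariant*, Topology 39 (2000).

[O4] T. Ohtsuki, *Quantum Invariants*, World Scientific, 2002.

[R] L. Rozansky, *Witten's invariants of rational homology spheres at prime values of K and trivial connection contribution*, Comm. Math. Phys. 180 (1996); arXiv:q-alg/9504015.
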